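\documentclass[12pt,numbers]{elsarticle}
\journal{}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\bb}[1]{\boldsymbol{#1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leqdef}{\vcentcolon=}
\newcommand{\GIG}{\operatorname{GIG}}

\begin{document}

\begin{frontmatter}

\title{Subadditivity of value-at-risk and convexity of chance constraints for the generalized hyperbolic distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptical random vector, value-at-risk is subadditive and linear chance constraints are convex at every level $p\geq1/2$. We settle the corresponding problem for the skewed generalized hyperbolic distributions. When the index satisfies $|\lambda|\geq1$, both properties hold at every level $p\geq3/4$, whatever the dimension and the skewness, and the constant $3/4$ is best possible. This range contains the hyperbolic and asymmetric Laplace distributions and the skew $t$-distributions with at least two degrees of freedom. When $0<|\lambda|<1$, no level works for all values of the other parameters. In this range we bound the critical level explicitly and find the exact order at which it tends to one. We deduce that a generalized hyperbolic vector of dimension at least two has subadditive value-at-risk at all sufficiently high levels, unless it has an asymmetric $t$-distribution with fewer than two degrees of freedom, in which case subadditivity fails at every level. The proofs use the normal variance-mean mixture representation to turn the problem into inequalities for a ratio of modified Bessel functions.
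\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

\subsection{The multivariate generalized hyperbolic distribution}

The generalized hyperbolic (GH) family, which goes back to Barndorff-Nielsen \cite{b77}, is a standard model for data that are both skewed and heavy-tailed, and in particular for asset returns \cite{ek95,mfe05}. Let $\lambda\in\R$ and $\delta,\gamma\geq0$, where $\delta>0$ if $\lambda\leq0$ and $\gamma>0$ if $\lambda\geq0$, and put $D\leqdef\delta\gamma$. The generalized inverse Gaussian distribution $\GIG(\lambda,\delta,\gamma)$ has density proportional to
\begin{equation}\label{eq:gig}
w^{\lambda-1}\exp\left(-\frac{\delta^2/w+\gamma^2w}{2}\right),\qquad w>0.
\end{equation}
When $D>0$, the normalizing factor is $(\gamma/\delta)^{\lambda}/(2K_{\lambda}(D))$, where $K_\lambda$ denotes the modified Bessel function of the second kind. A random vector in $\R^d$ is called GH if it has the law of the normal variance-mean mixture
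\begin{equation}\label{eq:GH}
\bb{X}=\bb{\mu}+W\bb{\theta}+\sqrt{W}\,\Sigma^{1/2}\bb{N}.
\end{equation}
Here $\bb{\mu},\bb{\theta}\in\R^d$, the matrix $\Sigma$ is positive definite, and $W\sim\GIG(\lambda,\delta,\gamma)$ is independent of the standard normal vector $\bb{N}$.

The family contains the hyperbolic distributions ($\lambda=1$ or $\lambda=(d+1)/2$, depending on the convention) and the normal-inverse Gaussian distributions ($\lambda=-1/2$). The boundary case $\delta=0$ gives the variance-gamma distributions \cite{mcc98}, and in particular the asymmetric Laplace distributions when $\lambda=1$. The boundary case $\gamma=0$ gives the skew $t$-distributions with $-2\lambda$ degrees of freedom \cite{ah06}.

The vector $\bb{X}$ is elliptical when $\bb{\theta}=\bb{0}$, and we measure its skewness by $\beta\leqdef(\bb{\theta}^{\top}\Sigma^{-1}\bb{\theta})^{1/2}$. Write $\|\bb{c}\|\leqdef(\bb{c}^{\top}\Sigma\bb{c})^{1/2}$ and
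\[
X_b\leqdef bW+\sqrt{W}N,\qquad b\in\R,
\]
where $N\sim\mathcal{N}(0,1)$ is independent of $W$. Then, for $\bb{c}\neq\bb{0}$,
\begin{equation}\label{eq:linear}
\bb{c}^{\top}\bb{X}\stackrel{d}{=}\bb{c}^{\top}\bb{\mu}+\|\bb{c}\|X_b,\qquad b=\frac{\bb{c}^{\top}\bb{\theta}}{\|\bb{c}\|}\in[-\beta,\beta].
\end{equation}

\subsection{The subadditivity problem}

For $0<p<1$, the value-at-risk at level $p$ of the loss $\bb{c}^{\top}\bb{X}$ is the quantile
\[
V_p(\bb{c})\leqdef\inf\{x\in\R:\PP(\bb{c}^{\top}\bb{X}\leq x)\geq p\}.
\]
We ask when $V_p$ is subadditive, that is, when
\begin{equation}\label{eq:subadd}
V_p(\bb{c}_1+\bb{c}_2)\leq V_p(\bb{c}_1)+V_p(\bb{c}_2)\qquad\text{for all }\bb{c}_1,\bb{c}_2\in\R^d.
\end{equation}
Since $V_p$ is positively homogeneous, \eqref{eq:subadd} is equivalent to the convexity of $V_p$, and hence to the convexity of its epigraph
\begin{equation}\label{eq:chance}
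\mathcal{C}_p\leqdef\{(\bb{c},x)\in\R^{d+1}:\PP(\bb{c}^{\top}\bb{X}\leq x)\geq p\}.
\end{equation}
The question is basic in two fields. In risk management, \eqref{eq:subadd} is the only coherence axiom of Artzner et al.\ \cite{adeh99} that value-at-risk can violate, and its failure means that diversification may be penalized. In stochastic programming, \eqref{eq:chance} is the feasible set of a linear chance constraint with random coefficients.

For normal vectors, convexity at every level $p\geq1/2$ was proved in 1963 by Kataoka \cite{k63} and by van de Panne and Popp \cite{vp63}. Their result extends to elliptical vectors \cite{ems02,h07}. It also holds for centrally symmetric log-concave vectors \cite{lls05}, a fact closely related to the theory of floating bodies \cite{b10,mr91}. All of these results depend on symmetry.

Less is known without symmetry. Dan\'ielsson et al.\ \cite{djssv13} showed that, for a given pair of jointly regularly varying losses with tail index greater than one, subadditivity holds far enough in the tail. The level that this requires is not specified and may depend on the pair. In optimization, convexity of the whole feasible set at all sufficiently high levels is called \emph{eventual convexity} \cite{hs08,vm19}. For joint chance constraints built from normal variance-mean mixtures or GH distributions, sufficient conditions for eventual convexity have been given, under additional assumptions, by Nguyen, Lisser and Singh \cite{nls24} and by Zhang and Lisser \cite{zl}. Portfolio optimization in the model \eqref{eq:GH} has been studied by Shi and Kim \cite{sk21} for risk measures that are assumed to be coherent.

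To our knowledge, it has remained open which skewed GH vectors satisfy \eqref{eq:subadd} at high levels, and whether the levels used in practice, such as $0.95$ and $0.99$, are high enough. To make the second question precise, we define the \emph{critical level}
\[
p^*(\lambda,D)\leqdef\sup\{p\in(0,1):\text{\eqref{eq:subadd} fails for some choice of }d,\bb{\mu},\bb{\theta},\Sigma\}.
\]
It depends on $(\delta,\gamma)$ only through $D$, because a rescaling of $W$ can be absorbed into $\bb{\theta}$ and $\Sigma$. If $p<1/2$ and $\bb{c}\neq\bb{0}$, then $V_p(\bb{c})+V_p(-\bb{c})<0$, so $p^*(\lambda,D)\geq1/2$. As $V_p(\bb{c})$ is continuous in $p$, inequality \eqref{eq:subadd} holds whenever $p^*(\lambda,D)\leq p<1$.

\subsection{Our contributions and the plan of the paper}

We answer both questions. Theorem~\ref{thm:main} shows that $p^*(\lambda,D)\leq3/4$ whenever $|\lambda|\geq1$, and that this constant is attained. Theorem~\ref{thm:bounds} bounds $p^*(\lambda,D)$ explicitly for every index when $D>0$. Theorem~\ref{thm:order} shows that $1-p^*(\lambda,D)$ has exact order $D^{2|\lambda|}$ as $D\downarrow0$ when $0<|\lambda|<1$. Finally, Theorem~\ref{thm:dichotomy} identifies all GH vectors for which eventual convexity holds.

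Our starting point is the method by which Gaunt and Ouimet \cite{go26} recently bounded the median of the univariate GH distribution. They condition on $W$ and differentiate $\PP(X_b\leq b\xi)$ with respect to $b$. The sign of the derivative is then decided by comparing the ratio $K_{\lambda+1/2}(z)/K_{\lambda-1/2}(z)$ with a function of the form $(a+\sqrt{a^2+z^2})/z$. We restate this comparison, which is their Lemma~3.3, as Lemma~\ref{lem:rays}. We also borrow their device of pairing points that are reflections of one another on a logarithmic scale \cite[Section~4.2]{go26}.

By \eqref{eq:linear}, our problem concerns the curvature of the quantiles of $X_b$ as functions of $b$. We show that the same Bessel ratio determines the sign of this curvature. Comparison with the rays $x=b\xi$ then gives Theorem~\ref{thm:bounds}, but it does not give the constant $3/4$. For that, we find a quantity, defined in \eqref{eq:L}, which increases along a quantile curve once the curve has crossed the ray $x=b\delta/\gamma$. We bound its value at the crossing by a reflection argument, and we relate it to the curvature through the Bessel function inequality of Lemma~\ref{lem:Bessel}(iv).

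Section~\ref{sec:results} contains the statements of the theorems. Five lemmas are proved in Section~\ref{sec:aux}, and the theorems are derived from them in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:results}

Throughout, $\bb{X}$ is the GH vector \eqref{eq:GH}. Our first theorem places no restriction on the dimension, the skewness or the value of $D$.

\begin{theorem}\label{thm:main}
If $|\lambda|\geq1$ and $3/4\leq p<1$, then $V_p$ is subadditive. If $|\lambda|=1$, $D=0$ and $0<p<3/4$, then $V_p$ fails to be subadditive for $d=2$ and a suitable $\bb{\theta}$. Thus
\[
p^*(\lambda,D)\leq\frac34=p^*(\pm1,0),\qquad|\lambda|\geq1,\quad D\geq0.
\]
\end{theorem}

The extremal cases are therefore the asymmetric Laplace distribution and the skew $t$-distribution with two degrees of freedom. The next theorem applies to every index. For $D>0$, let $G$ be the cumulative distribution function (cdf) of $\GIG(|\lambda|,\delta,\gamma)$ and, following \cite{go26}, set
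\[
\xi_a\leqdef\frac{a+\sqrt{a^2+D^2}}{\gamma^2},\qquad a\in\R.
\]

\begin{theorem}\label{thm:bounds}
Let $\lambda\in\R$ and $D>0$. Then $p^*(\lambda,D)=p^*(-\lambda,D)$ and
\begin{equation}\label{eq:bounds}
G(\xi_{|\lambda|})\leq p^*(\lambda,D)\leq1-G(\xi_{-|\lambda|})<1.
\end{equation}
If $D\geq1/4$, then also
\begin{equation}\label{eq:bounds.refined}
p^*(\lambda,D)\leq\max\{G(\xi_{|\lambda|}),\,1-G(\xi_0)\}.
\end{equation}
Moreover, $p^*(\lambda,D)=1/2$ if and only if $\lambda=0$.
\end{theorem}

The upper bound in \eqref{eq:bounds} tends to one as $D\downarrow0$ when $\lambda\neq0$. For $0<|\lambda|<1$ the critical level does the same, and at the same rate.

\begin{theorem}\label{thm:order}
Let $0<|\lambda|<1$. Then $p^*(\lambda,0)=1$. There are constants $C_1,C_2>0$, depending only on $\lambda$, such that for all sufficiently small $D>0$,
\[
C_1D^{2|\lambda|}\leq1-p^*(\lambda,D)\leq C_2D^{2|\lambda|}.
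\]
\end{theorem}

The critical level describes the worst case over all $\bb{\theta}$. For a single vector $\bb{X}$, we have the following dichotomy. We write $\Gamma_\lambda$ for a gamma random variable with shape $\lambda$ and unit rate.

\begin{theorem}\label{thm:dichotomy}
Let $d\geq2$.
\begin{enumerate}
\item[(i)] If $\gamma=0$, $-1<\lambda<0$ and $\bb{\theta}\neq\bb{0}$, then there is no $p\in(0,1)$ for which $V_p$ is subadditive.
\item[(ii)] In every other case, there is $p_0<1$ such that $V_p$ is subadditive for all $p\in[p_0,1)$. When $\delta=0$, one may take
\begin{equation}\label{eq:VG.level}
p_0=\max\{\PP(\Gamma_\lambda\leq\lambda),\,\PP(X_\beta\geq0)\}.
\end{equation}
\end{enumerate}
\end{theorem}

For the models that are most common in applications, the results take the following form.

\begin{corollary}\label{cor:models}
Suppose that $\bb{X}$ is hyperbolic, or variance-gamma with $\lambda\geq1$, or skew $t$ with at least two degrees of freedom, or normal-inverse Gaussian with $\delta\gamma\geq1/3$. Then, for every $p\in[3/4,1)$, the function $V_p$ is subadditive and the feasible set $\mathcal{C}_p$ is a closed convex cone.
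\end{corollary}

\begin{remark}
Equation \eqref{eq:variational} below expresses $p^*(\lambda,D)$, for $D>0$, as a supremum of univariate GH probabilities over an explicit planar region. We do not have a closed form for this supremum in general. Our results concern single chance constraints, and hence any collection of individual ones, but they do not address joint chance constraints.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

We first collect the facts about Bessel functions that we need. Put $\nu\leqdef\lambda-1/2$, and define three functions of $z>0$ by
\begin{equation}\label{eq:REM}
R\leqdef\frac{K_{\nu+1}(z)}{K_{\nu}(z)},\qquad
\eps\leqdef\frac z2\left(R-\frac1R\right)-\nu,\qquad
M\leqdef\frac{1-\eps}{\eps R}.
\end{equation}
It is known \cite{ln10,rs16} that, for all $\nu\in\R$ and $z>0$,
\begin{equation}\label{eq:known}
\nu+\sqrt{\nu^2+z^2}<zR<\nu+1+\sqrt{(\nu+1)^2+z^2},
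\end{equation}
and that $\nu+1$ may be replaced by $\nu+1/2$ in the upper bound when $\nu>-1/2$ \cite{s11}. Since $zR=\nu+\eps+\sqrt{(\nu+\eps)^2+z^2}$, these bounds say that
\begin{equation}\label{eq:eps.range}
0<\eps<1\quad\text{for all }\lambda,\qquad\eps<1/2\quad\text{for }\lambda>0.
\end{equation}
The function $K_\nu(z)$ is even in $\nu$ and strictly increasing in $|\nu|$. Hence $R>1$ when $\lambda>0$, while $R=M=1$ and $\eps=1/2$ when $\lambda=0$. By \cite[Eq.\ 10.40.2]{nist}, $R=1+\lambda/z+O(z^{-2})$ as $z\to\infty$, so that $R\to1$ and $\eps\to1/2$.

The recurrences \cite[Eq.\ 10.29.2]{nist} give the Riccati equation $zR'=z(R^2-1)-2\lambda R$. Together with \eqref{eq:REM}, it yields
\begin{equation}\label{eq:system}
zR'=-(1-2\eps)R,\qquad z\eps'=\frac zR\{(R^2+1)\eps-1\}.
\end{equation}
We prove the next lemma by a qualitative analysis of this system, a technique used extensively by Segura \cite{rs16,s11}. The first inequality in part (iii) is equivalent to a known Tur\'an-type bound (see \cite{b15}), and we include a proof for completeness. The main point of the lemma is part (iv).

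\begin{lemma}\label{lem:Bessel}
Let $\lambda>0$ and $z>0$.
\begin{enumerate}
\item[(i)] We have $(R^2+1)\eps\geq1$, or equivalently $M\leq R$.
\item[(ii)] If $z\geq1/4$, then $M\geq1$.
\item[(iii)] If $\lambda\geq1$, then $2\eps R\leq1$ and $M\geq2-1/R>1$.
\item[(iv)] If $\lambda\geq1$, then $R/M\leq1+(R-1)/(2\lambda)$.
\item[(v)] If $\lambda<1$, then $\eps R\to\infty$ and $M\to0$ as $z\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\leqdef R/M=R^2\eps/(1-\eps)$. Then $\eps=Y/(R^2+Y)$ and $(R^2+1)\eps-1=(1-\eps)(Y-1)$. From \eqref{eq:system} we obtain
\begin{equation}\label{eq:Y}
zR'=-R\,\frac{R^2-Y}{R^2+Y},\qquad
zY'=\frac zR(Y-1)(R^2+Y)-2Y\,\frac{R^2-Y}{R^2+Y}.
\end{equation}

(i) Suppose that $Y(z_1)<1$. By \eqref{eq:Y}, $Y'<0$ at every point where $Y=1$, so $Y<1$ on $[z_1,\infty)$. By \eqref{eq:system}, $\eps$ is then decreasing on this interval. This is impossible, because $\eps(z_1)<1/2$ and $\eps\to1/2$.

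(ii) Suppose that $Y(z_1)>R(z_1)$ for some $z_1\geq1/4$. At every $z>z_1$ where $Y=R$, equation \eqref{eq:Y} gives
\[
z(Y-R)'=(R^2-1)\left(z-\frac{R}{(R+1)^2}\right)>0.
\]
Hence $Y>R$ on $[z_1,\infty)$. On this interval, $z\eps'=(z/R)(1-\eps)(Y-1)>z(R-1)/(2R)$, and the last expression tends to $\lambda/2$ as $z\to\infty$. This contradicts the boundedness of $\eps$.

(iii) Let $\eta\leqdef2\eps R$. By \eqref{eq:REM}, $z(R^2-1)=2\nu R+\eta$. Consider a point where $\eta\geq1$. Since $2\nu\geq1$, we have $z(R-1)\geq1$ at this point. We also have $1/\eps\leq2R$ and $1-2\eps\leq(R-1)/R$ there, so \eqref{eq:system} gives
\[
\frac{z\eta'}{\eta}=\frac zR\left(R^2+1-\frac1\eps\right)-(1-2\eps)\geq\frac{R-1}{R}\{z(R-1)-1\}\geq0.
\]
Thus $\eta(z_1)>1$ would force $\eta\geq\eta(z_1)$ on $[z_1,\infty)$, whereas $\eta\to1$. Therefore $\eta\leq1$, and $M=2/\eta-1/R\geq2-1/R$.

(iv) Let $n\leqdef2\nu\geq1$, so that $n+1=2\lambda$, and let $H\leqdef Y-(R+n)/(n+1)$. We show that $H<0$. Part (iii) gives $Y-1\leq(R-1)^2/(2R-1)$. At a point where $H\geq0$, we therefore have $1/(n+1)\leq(R-1)/(2R-1)$, that is,
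\begin{equation}\label{eq:constraint}
n(R-1)\geq R.
\end{equation}
Since $R\to1$, it follows that $H<0$ for all large $z$. If $H\geq0$ somewhere, then $H$ has a largest zero, and $H'\leq0$ there. It is thus enough to prove that $H'>0$ at every zero of $H$.

At such a zero, $(n+1)Y=R+n$. We also have, at every point,
\[
\frac zR(R^2+Y)=\frac{(n+2\eps)(R^2+Y)}{R^2-1}=\frac{nR^2+(n+2)Y}{R^2-1}.
\]
Substituting both relations into \eqref{eq:Y}, we find that
\[
(n+1)zH'=\frac{nR^2+(n+2)Y}{R+1}-(R+2n)\frac{R^2-Y}{R^2+Y}=\frac{\Delta}{(R+1)(R^2+Y)},
\]
where, on expanding and using $(n+1)Y=R+n$ again,
\begin{align*}
\Delta&=\{nR^2+(n+2)Y\}(R^2+Y)-(R+2n)(R+1)(R^2-Y)\\
&=(n-1)R^4-(2n-1)R^3+2R(R+n)+Y(R^2+3n+Y)\\
&=n(R-1)^3(R+1)-R^4+R^3+2R^2+n+Y(R^2+3n+Y).
\end{align*}
The last two terms are positive. By \eqref{eq:constraint},
\[
\Delta>R(R-1)^2(R+1)-R^4+R^3+2R^2=R^2+R>0.
\]

(v) The recurrence $K_{\nu+1}(z)-(2\nu/z)K_\nu(z)=K_{\nu-1}(z)$ shows that
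\[
2\eps R=z(R^2-1)-2\nu R=\frac{z^2K_{1+\nu}(z)K_{1-\nu}(z)}{zK_\nu(z)^2}-z.
\]
Here $|\nu|<1/2$. By \cite[Eqs.\ 10.30.2, 10.30.3]{nist}, as $z\downarrow0$ the numerator tends to $\Gamma(1+\nu)\Gamma(1-\nu)$ and the denominator tends to zero. Hence $\eps R\to\infty$, and $0<M<1/(\eps R)\to0$.
\end{proof}

We now turn to the quantiles of $X_b$. With $\Phi$ denoting the standard normal cdf, conditioning on $W$ gives
\begin{equation}\label{eq:F}
F(b,x)\leqdef\PP(X_b\leq x)=\EE\left[\Phi\left(\frac{x}{\sqrt W}-b\sqrt W\right)\right].
\end{equation}
This function is continuous, strictly increasing in $x$ and strictly decreasing in $b$, and it satisfies $F(-b,-x)=1-F(b,x)$. Let $q_p(b)$ be the solution $x$ of $F(b,x)=p$. Then $q_p$ is continuous and increasing. To each point $(b,x)\in\R^2$ we attach the quantities
\begin{equation}\label{eq:coordinates}
A\leqdef\gamma^2+b^2,\quad B\leqdef\delta^2+x^2,\quad z\leqdef\sqrt{AB},\quad t\leqdef\frac{b}{\sqrt A},\quad s\leqdef\frac{x}{\sqrt B},
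\end{equation}
where $s$ and $t$ are used only when $z>0$. From now on, $R$, $\eps$ and $M$ are evaluated at this value of $z$. Note that $z\geq D$ and $|s|,|t|\leq1$.

General formulas for the first two derivatives of value-at-risk, in terms of conditional moments, are due to Gouri\'eroux, Laurent and Scaillet \cite{gls00}. In our setting it is simplest to compute the derivatives directly.

\begin{lemma}\label{lem:derivatives}
On the set where $z>0$, there is a constant $C>0$ such that
\begin{equation}\label{eq:partials}
\frac{\partial F}{\partial x}=Ce^{bx}\left(\frac BA\right)^{\nu/2}K_\nu(z),\qquad
\frac{\partial F}{\partial b}=-\sqrt{\frac BA}\,R\,\frac{\partial F}{\partial x}.
\end{equation}
If $z>0$ at the point $(b,q_p(b))$, then $q_p$ is smooth near $b$, and at this point
\begin{equation}\label{eq:q}
q_p'=\sqrt{\frac BA}\,R,\qquad
q_p-bq_p'=\sqrt B\,(s-Rt),\qquad
q_p''=\frac{2\eps R^2\sqrt B}{A}(s-Mt).
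\end{equation}
\end{lemma}

\begin{proof}
We differentiate \eqref{eq:F} under the expectation. Up to a common positive constant, $\partial F/\partial x$ and $-\partial F/\partial b$ are equal to
\[
e^{bx}\int_0^\infty w^{\rho-1}e^{-(Aw+B/w)/2}\,\rd w=2e^{bx}\left(\frac BA\right)^{\rho/2}K_\rho(z),
\]
with $\rho=\nu$ and $\rho=\nu+1$, respectively (see \cite[Eq.\ 10.32.10]{nist}). The differentiation is legitimate because these integrands are dominated locally uniformly when $A,B>0$. This proves \eqref{eq:partials}.

The implicit function theorem now gives the smoothness of $q_p$ and the first formula in \eqref{eq:q}, and the second formula follows at once. Along the graph of $q_p$ we have $(\log A)'=2t/\sqrt A$ and $(\log B)'=2sR/\sqrt A$. Moreover, \eqref{eq:system} gives $(\log R)'=(\eps-1/2)(\log A+\log B)'$, where primes denote derivatives in $b$. Therefore
\[
\frac{q_p''}{q_p'}=\eps(\log B)'-(1-\eps)(\log A)'=\frac{2\eps R}{\sqrt A}(s-Mt),
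\]
which is the third formula.
\end{proof}

The next lemma shows that subadditivity is governed by the exceptional set
\[
\mathcal{E}\leqdef\{(b,x)\in\R^2:z>0\text{ and }s<\max\{Rt,Mt\}\}.
\]

\begin{lemma}\label{lem:criterion}
Let $0<p<1$.
\begin{enumerate}
\item[(i)] If $D>0$ and $(b,q_p(b))\notin\mathcal{E}$ for all $|b|\leq\beta$, then $V_p$ is subadditive.
\item[(ii)] If $d\geq2$ and $V_p$ is subadditive, then
\begin{equation}\label{eq:necessary}
q_p(b)-bq_p'(b)+(\beta^2-b^2)q_p''(b)\geq0
\end{equation}
for every $|b|<\beta$ such that $z>0$ at $(b,q_p(b))$. In particular, if $p\in F(\mathcal{E})$, then $V_p$ fails to be subadditive for $d=2$ and a suitable $\bb{\theta}$.
\item[(iii)] The set $F(\mathcal{E})$ is unchanged when $(\lambda,\delta,\gamma)$ is replaced by $(-\lambda,\gamma,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\bb{\mu}=\bb{0}$. By \eqref{eq:linear}, $V_p(\bb{c})=\|\bb{c}\|\,q_p(\bb{c}^{\top}\bb{\theta}/\|\bb{c}\|)$ for $\bb{c}\neq\bb{0}$.

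(i) By \eqref{eq:q}, we have $q_p''\geq0$ and $q_p-bq_p'\geq0$ on $[-\beta,\beta]$. Writing the convex function $q_p$ as the maximum of its tangents, we get
\[
V_p(\bb{c})=\max_{|b|\leq\beta}\Big\{q_p'(b)\,\bb{c}^{\top}\bb{\theta}+\big(q_p(b)-bq_p'(b)\big)\|\bb{c}\|\Big\}.
\]
This is a maximum of subadditive functions of $\bb{c}$.

(ii) Suppose that $\beta>0$. Let $\bb{c}_1\leqdef\Sigma^{-1}\bb{\theta}/\beta$, and choose $\bb{c}_2$ with $\|\bb{c}_2\|=1$ and $\bb{c}_2^{\top}\bb{\theta}=0$. The vector $\bb{c}(\phi)\leqdef\bb{c}_1\cos\phi+\bb{c}_2\sin\phi$ satisfies $\|\bb{c}(\phi)\|=1$, so $k(\phi)\leqdef V_p(\bb{c}(\phi))=q_p(\beta\cos\phi)$. Since $\bb{c}(\phi+h)+\bb{c}(\phi-h)=2\cos(h)\bb{c}(\phi)$, subadditivity gives
\[
k(\phi+h)+k(\phi-h)\geq2\cos(h)k(\phi),\qquad|h|<\pi/2.
\]
Expanding to second order in $h$ yields $k''+k\geq0$, which is \eqref{eq:necessary} with $b=\beta\cos\phi$.

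Now let $(b,x)\in\mathcal{E}$ and $p=F(b,x)$. If $s<Rt$, then \eqref{eq:q} shows that \eqref{eq:necessary} fails for $\beta$ slightly larger than $|b|$. If $s<Mt$, then it fails for large $\beta$.

(iii) We have $1/W\sim\GIG(-\lambda,\gamma,\delta)$. Let a tilde mark the objects associated with $1/W$. By \eqref{eq:F}, $\tilde F(-x,-b)=F(b,x)$, and the coordinates of the point $(-x,-b)$ are $\tilde z=z$, $\tilde t=-s$ and $\tilde s=-t$. Since $K_\nu$ is even in $\nu$,
\begin{equation}\label{eq:duality}
\tilde R=1/R,\qquad\tilde\eps=1-\eps,\qquad\tilde M=1/M.
\end{equation}
Hence $\tilde s<\tilde R\tilde t$ if and only if $s<Rt$, and $\tilde s<\tilde M\tilde t$ if and only if $s<Mt$.
\end{proof}

For $D>0$, Lemma~\ref{lem:criterion} gives
\begin{equation}\label{eq:variational}
p^*(\lambda,D)=\sup_{(b,x)\in\mathcal{E}}F(b,x)=p^*(-\lambda,D).
\end{equation}
If in addition $\lambda\geq0$, then $M\leq R$ by Lemma~\ref{lem:Bessel}(i). The condition defining $\mathcal{E}$ then reads $s<Rt$ for $b\geq0$ and $s<Mt$ for $b\leq0$. Reflecting the second part through the origin, we obtain $p^*(\lambda,D)=\max\{p_+,p_-\}$, where
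\begin{equation}\label{eq:ppm}
p_+\leqdef\sup_{b\geq0,\ s<Rt}F(b,x),\qquad p_-\leqdef\sup_{b\geq0,\ s>Mt}\{1-F(b,x)\}.
\end{equation}

To estimate $p_+$ and $p_-$, we use the comparison of \cite[Lemma~3.3]{go26} in the following pointwise form. For $D>0$, the map $a\mapsto\xi_a$ is an increasing bijection from $\R$ onto $(0,\infty)$, with inverse $\xi\mapsto(\gamma^2\xi-\delta^2/\xi)/2$.

\begin{lemma}\label{lem:rays}
Let $\lambda\geq0$, $D>0$ and $a\in\R$. At the point $(b,b\xi_a)$, where $b>0$,
\begin{equation}\label{eq:ray}
\frac z2\left(\frac st-\frac ts\right)=a,
\end{equation}
and both $s-Rt$ and $\frac{\rd}{\rd b}F(b,b\xi_a)$ have the sign of $a-\nu-\eps$. Moreover, $F(b,b\xi_a)\to G(\xi_a)$ as $b\to\infty$. Consequently, for all $b\geq0$,
\begin{equation}\label{eq:ray.bounds}
F(b,b\xi_\lambda)\leq G(\xi_\lambda),\qquad F(b,b\xi_a)\geq G(\xi_a)\quad\text{if }a\leq0.
\end{equation}
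\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:ray} equals $(A\xi_a-B/\xi_a)/2=(\gamma^2\xi_a-\delta^2/\xi_a)/2=a$. The function $r\mapsto z(r-1/r)/2$ is strictly increasing on $(0,\infty)$ and takes the value $\nu+\eps$ at $r=R$, so $s-Rt$ has the stated sign. By \eqref{eq:partials},
\[
\frac{\rd}{\rd b}F(b,b\xi_a)=\frac{\sqrt B}{b}(s-Rt)\frac{\partial F}{\partial x}.
\]
The limit follows from \eqref{eq:F} by dominated convergence. Finally, $0\leq\nu+\eps\leq\lambda$, because $R\geq1$ and $\eps\leq1/2$. Hence $F(b,b\xi_a)$ is non-decreasing in $b$ for $a=\lambda$ and non-increasing in $b$ for $a\leq0$, which gives \eqref{eq:ray.bounds}.
\end{proof}

Our last lemma contains two estimates obtained by reflection.

\begin{lemma}\label{lem:reflection}
Let $\lambda>0$ and $D>0$.
\begin{enumerate}
\item[(i)] We have $1/2<G(\xi_\lambda)\leq\PP(\Gamma_\lambda\leq\lambda)$. If $\lambda\geq1$, then $\PP(\Gamma_\lambda\leq\lambda)\leq1-1/e$.
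\item[(ii)] If $\lambda\geq1$, $b\geq0$ and $F(b,b\xi_0)\leq1/4$, then $t\geq1/(2\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\kappa\leqdef\delta^2/\xi_\lambda$, so that $\gamma^2\xi_\lambda=2\lambda+\kappa$. By \eqref{eq:gig}, the density of $\log(W/\xi_\lambda)$ is proportional to $\ell(y)e^{-\kappa\cosh y}$, where $\ell(y)\leqdef\exp(\lambda y-\lambda e^y)$. Pairing $y$ with $-y$ gives
\[
\frac{G(\xi_\lambda)}{1-G(\xi_\lambda)}
=\frac{\int_0^\infty e^{2\lambda(\sinh y-y)}e^{-\kappa\cosh y}\ell(y)\,\rd y}{\int_0^\infty e^{-\kappa\cosh y}\ell(y)\,\rd y}>1.
\]
On $(0,\infty)$, the function $e^{2\lambda(\sinh y-y)}$ increases and $e^{-\kappa\cosh y}$ decreases. By Chebyshev's integral inequality, the ratio is at most its value at $\kappa=0$. Since $\ell$ is proportional to the density of $\log(\Gamma_\lambda/\lambda)$, this proves that $G(\xi_\lambda)\leq\PP(\Gamma_\lambda\leq\lambda)$.

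If $\lambda\geq1$, then the density of $\Gamma_\lambda$ is log-concave, and hence so is its survival function $S$. As $S(\Gamma_\lambda)$ is uniform on $(0,1)$, Jensen's inequality gives $\log S(\lambda)\geq\EE[\log S(\Gamma_\lambda)]=-1$.

(ii) Write $b=\gamma\sinh v$ and $x=\delta\sinh u$. Then $t=\tanh v$, $z=D\cosh u\cosh v$ and $bx=z-D\cosh(u-v)$. Since $\xi_0=\delta/\gamma$, the point $x=b\xi_0$ corresponds to $u=v$. For fixed $b$, equation \eqref{eq:partials} shows that the density of $\operatorname{arsinh}(X_b/\delta)$ is proportional to
\[
h(u)\leqdef e^{-D\cosh(u-v)}\,z^{\lambda}\cdot\sqrt z\,e^zK_\nu(z).
\]
By \cite[Eq.\ 10.32.8]{nist},
\[
\sqrt z\,e^zK_\nu(z)=\frac{\sqrt{\pi/2}}{\Gamma(\lambda)}\int_0^\infty e^{-w}w^{\lambda-1}\left(1+\frac{w}{2z}\right)^{\lambda-1}\rd w,
\]
which is non-increasing in $z$ because $\lambda\geq1$. For $y>0$ we have $1\leq\cosh(v+y)/\cosh(v-y)\leq e^{2v}$, and therefore $h(v+y)\leq e^{2\lambda v}h(v-y)$. Integrating over $y>0$ yields
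\[
1-F(b,b\xi_0)\leq e^{2\lambda v}F(b,b\xi_0).
\]
If $F(b,b\xi_0)\leq1/4$, then $e^{2\lambda v}\geq3$, that is, $\tanh(\lambda v)\geq1/2$. By the concavity of $\tanh$ on $[0,\infty)$, we conclude that $\lambda t\geq\tanh(\lambda v)\geq1/2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We shall twice pass from $D>0$ to $D=0$ by the following limiting argument. The law $\GIG(\lambda,\delta,\gamma)$ converges weakly to $\GIG(\lambda,0,\gamma)$ as $\delta\downarrow0$ if $\lambda>0$, and to $\GIG(\lambda,\delta,0)$ as $\gamma\downarrow0$ if $\lambda<0$. For $\bb{c}\neq\bb{0}$, the limiting cdf of $\bb{c}^{\top}\bb{X}$ is continuous and strictly increasing. Hence $V_p(\bb{c})$ converges, and \eqref{eq:subadd} is preserved in the limit.

\subsection{Proof of Theorem~\ref{thm:main}}

We first show that
\begin{equation}\label{eq:pplus}
p_+\leq G(\xi_\lambda),\qquad\lambda\geq0,\quad D>0.
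\end{equation}
Let $b\geq0$ and $s<Rt$. We claim that $x<b\xi_\lambda$. This is clear if $b=0$ or $x\leq0$. Otherwise $x=b\xi_a$ for some $a$, and Lemma~\ref{lem:rays} gives $a<\nu+\eps\leq\lambda$, which proves the claim. Now \eqref{eq:ray.bounds} gives $F(b,x)<G(\xi_\lambda)$, and \eqref{eq:pplus} follows.

By \eqref{eq:variational} and the limiting argument, it suffices to prove the first assertion of the theorem for $\lambda\geq1$ and $D>0$. In that case, \eqref{eq:pplus} and Lemma~\ref{lem:reflection}(i) give $p_+\leq1-1/e<3/4$. To prove that $p_-\leq3/4$, we take a point $(b_1,x_1)$ with $b_1\geq0$ and $r\leqdef F(b_1,x_1)\leq1/4$, and we show that $s\leq Mt$ there.

If $s\leq t$ at $(b_1,x_1)$, this follows from Lemma~\ref{lem:Bessel}(iii). Suppose therefore that $s>t$ at this point, and regard the quantities \eqref{eq:coordinates} as functions of $b$ along the curve $x=q_r(b)$. Since $q_r(0)<0$, we have $s<t$ at $b=0$. Let $b_0$ be the largest zero of $s-t$ in $(0,b_1)$, so that $s\geq t>0$ on $[b_0,b_1]$. Define
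\begin{equation}\label{eq:L}
L\leqdef\frac{Rt-s}{R-1}.
\end{equation}
By \eqref{eq:ray}, $q_r(b_0)=b_0\xi_0$. Lemma~\ref{lem:reflection}(ii) therefore gives
\begin{equation}\label{eq:L.start}
L(b_0)=t(b_0)\geq\frac1{2\lambda}.
\end{equation}

Let a dot denote the operator $\sqrt A\,\rd/\rd b$. By \eqref{eq:q} and \eqref{eq:system},
\[
\dot t=1-t^2,\qquad\dot s=(1-s^2)R,\qquad\dot z=z(t+Rs),\qquad\dot R=-(1-2\eps)R(t+Rs).
\]
The partial derivative of \eqref{eq:L} with respect to $R$ is $(s-t)/(R-1)^2$. Hence
\begin{align*}
\dot L&=\frac{R(s^2-t^2)}{R-1}-\frac{(s-t)(1-2\eps)R(t+Rs)}{(R-1)^2}\\
&=\frac{R(s-t)}{(R-1)^2}\Big[(R-2+2\eps)t-(1-2\eps R)s\Big]\\
&=\frac{R(s-t)}{(R-1)^2}\Big[(1-2\eps R)(R-1)L+2t\{(R^2+1)\eps-1\}\Big].
\end{align*}
By parts (i) and (iii) of Lemma~\ref{lem:Bessel}, $\dot L\geq0$ at every point of $[b_0,b_1]$ where $L\geq0$. Since $L(b_0)>0$, it follows that $L$ is non-decreasing on $[b_0,b_1]$. Thus $L(b_1)\geq1/(2\lambda)$ by \eqref{eq:L.start}. At $b=b_1$ we have $0<s\leq1$, so Lemma~\ref{lem:Bessel}(iv) yields
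\[
Rt\geq s+\frac{R-1}{2\lambda}\geq s\left(1+\frac{R-1}{2\lambda}\right)\geq\frac{sR}{M}.
\]
Hence $s\leq Mt$, and the first assertion is proved.

It remains to prove that $3/4$ cannot be lowered. By parts (ii) and (iii) of Lemma~\ref{lem:criterion}, it is enough to show that $(0,3/4)\subseteq F(\mathcal{E})$ when $\lambda=1$ and $\delta=0$. In this case $R=1+1/z$, $\eps=1/(2R)$ and $M=2-1/R<2$. By \eqref{eq:partials}, the density of $X_b$ is proportional to $e^{bx-\sqrt A|x|}$, so that
\[
1-F(b,x)=\frac{1+t}{2}\,e^{-(\sqrt A-b)x},\qquad x>0.
\]
Take $b=\gamma/\sqrt3$, for which $t=1/2$. For every $x>0$ we have $s=1>Mt$, and hence $(-b,-x)\in\mathcal{E}$. As $x$ ranges over $(0,\infty)$, the value $F(-b,-x)=1-F(b,x)$ ranges over $(0,3/4)$. \qed

\subsection{Proof of Theorem~\ref{thm:bounds}}

The symmetry in $\lambda$ is part of \eqref{eq:variational}, so we assume that $\lambda\geq0$. Let $a<\lambda$. Since $\nu+\eps\to\lambda$ as $z\to\infty$, Lemma~\ref{lem:rays} shows that $s<Rt$ at $(b,b\xi_a)$ for all large $b$. Letting $b\to\infty$ gives $p_+\geq G(\xi_a)$. Letting $a\uparrow\lambda$ and using \eqref{eq:pplus}, we obtain
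\begin{equation}\label{eq:pplus.exact}
p_+=G(\xi_\lambda).
\end{equation}

Next, let $b\geq0$ and $s>Mt$, so that $x>0$. Since $\eps\leq1/2$, we have $M\geq1/R$. If $b>0$ and $x=b\xi_a$, then $s/t>1/R$, and \eqref{eq:ray} gives $a>-(\nu+\eps)\geq-\lambda$. Thus $x>b\xi_{-\lambda}$, and this is also true for $b=0$. By \eqref{eq:ray.bounds}, $F(b,x)>G(\xi_{-\lambda})$. Hence $p_-\leq1-G(\xi_{-\lambda})$.

The density of $\log(W/\xi_0)$ is proportional to $e^{\lambda y-D\cosh y}$, which is at least as large at $y>0$ as at $-y$. Since $\xi_\lambda\xi_{-\lambda}=\xi_0^2$, it follows that $G(\xi_{-\lambda})\leq1-G(\xi_\lambda)$. Together with \eqref{eq:pplus.exact} and the bound for $p_-$, this proves \eqref{eq:bounds}.

If $D\geq1/4$, then $z\geq1/4$ at every point, so $M\geq1$ by Lemma~\ref{lem:Bessel}(ii). For $b\geq0$, the inequality $s>Mt$ then implies $s>t$, and hence $x>b\xi_0$. By \eqref{eq:ray.bounds}, $p_-\leq1-G(\xi_0)$, which proves \eqref{eq:bounds.refined}.

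Finally, if $\lambda=0$, then $G(\xi_0)=1/2$ and both bounds in \eqref{eq:bounds} equal $1/2$. If $\lambda>0$, then the lower bound exceeds $1/2$ by Lemma~\ref{lem:reflection}(i). \qed

\subsection{Proof of Theorem~\ref{thm:order}}

Let $0<\lambda<1$, and suppose first that $\delta=0$. Fix $b>0$. By Lemma~\ref{lem:Bessel}(v), we have $s=1>Mt$ for all sufficiently small $x>0$, so that $(-b,-x)\in\mathcal{E}$. Hence $\sup F(\mathcal{E})\geq1-F(b,0)$, and the right-hand side tends to one as $b\to\infty$. Parts (ii) and (iii) of Lemma~\ref{lem:criterion} now give $p^*(\pm\lambda,0)=1$.

For $D>0$, it is enough by \eqref{eq:variational} to consider $0<\lambda<1$, and we may take $\delta=1$ and $\gamma=D$. The normalizing factor in \eqref{eq:gig} is then
\[
C_D\leqdef\frac{D^\lambda}{2K_\lambda(D)}\sim\frac{D^{2\lambda}}{2^\lambda\Gamma(\lambda)},\qquad D\downarrow0.
\]
Also, $\xi_{-\lambda}=1/(\lambda+\sqrt{\lambda^2+D^2})\to1/(2\lambda)$. By \eqref{eq:bounds},
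\[
1-p^*(\lambda,D)\geq G(\xi_{-\lambda})\sim C_D\int_0^{1/(2\lambda)}w^{\lambda-1}e^{-1/(2w)}\,\rd w,
\]
which proves the lower bound.

For the upper bound, use Lemma~\ref{lem:Bessel}(v) to choose $b>0$ such that $M(z)<1/\sqrt2$ for $0<z\leq2b$. If $D\leq b$, then at the point $(b,1)$ we have $z=\sqrt{2(D^2+b^2)}\leq2b$, and so $s=1/\sqrt2>Mt$. By \eqref{eq:ppm} and \eqref{eq:F},
\[
1-p^*(\lambda,D)\leq F(b,1)\leq C_D\int_0^\infty w^{\lambda-1}\,\Phi\left(\frac{1-bw}{\sqrt w}\right)\rd w.
\]
The integral is finite and does not depend on $D$. \qed

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

(i) Fix $p\in(0,1)$ and consider the points $(b,q_p(b))$ with $b>0$. Since $\gamma=0$, we have $t=1$ and $z=b\sqrt B$, so $z\to0$ as $b\downarrow0$. Let $\tilde R$, $\tilde\eps$ and $\tilde M$ be the functions \eqref{eq:REM} for the index $-\lambda\in(0,1)$. Using \eqref{eq:duality} and $A=z^2/B$, we can rewrite the last formula in \eqref{eq:q} as
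\[
q_p''(b)=\frac{2B^{3/2}\,\tilde\eps\tilde R}{(z\tilde R)^2}\,(\tilde Ms-1).
\]
As $b\downarrow0$, Lemma~\ref{lem:Bessel}(v) gives $\tilde\eps\tilde R\to\infty$ and $\tilde M\to0$. Moreover, $z\tilde R$ stays bounded by \eqref{eq:known}, and $B\geq\delta^2>0$. Hence $q_p''(b)\to-\infty$. On the other hand, $q_p(b)-bq_p'(b)\leq q_p(b)$ stays bounded above. Since $\beta>0$, inequality \eqref{eq:necessary} fails for small $b>0$, and so $V_p$ is not subadditive.

(ii) If $\bb{\theta}=\bb{0}$, then $V_p(\bb{c})=\bb{c}^{\top}\bb{\mu}+q_p(0)\|\bb{c}\|$, which is subadditive for $p\geq1/2$. Theorems~\ref{thm:main} and~\ref{thm:bounds} cover the cases $|\lambda|\geq1$ and $D>0$. Every remaining case has $\delta=0$ and $\lambda>0$, so it suffices to justify \eqref{eq:VG.level}. That value of $p_0$ is less than one, and by continuity in $p$ we may assume that $p>p_0$.

Replace $\delta=0$ by a small $\delta>0$, keeping the other parameters fixed. By \eqref{eq:pplus} and Lemma~\ref{lem:reflection}(i), $p>p_+$, so $(b,q_p(b))\notin\mathcal{E}$ for $b\geq0$. If $\delta$ is small enough, then the inequality $\PP(X_\beta\geq0)<p$ continues to hold. For $-\beta\leq b\leq0$ we then have
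\[
F(b,0)\leq F(-\beta,0)=\PP(X_\beta\geq0)<p.
\]
Thus $q_p(b)>0$ and $s>0\geq\max\{Rt,Mt\}$, so again $(b,q_p(b))\notin\mathcal{E}$. By Lemma~\ref{lem:criterion}(i), $V_p$ is subadditive. We conclude by letting $\delta\downarrow0$. \qed

\subsection{Proof of Corollary~\ref{cor:models}}

If $V_p$ is subadditive, then it is a finite, positively homogeneous convex function, and so its epigraph $\mathcal{C}_p$ is a closed convex cone. The first three families have $|\lambda|\geq1$ and are covered by Theorem~\ref{thm:main}.

For the normal-inverse Gaussian family we apply \eqref{eq:bounds.refined} with $|\lambda|=1/2$. By Lemma~\ref{lem:reflection}(i),
\[
G(\xi_{1/2})\leq\PP(\Gamma_{1/2}\leq1/2)=\PP(|N|\leq1)<0.69.
\]
Next, we pair $y$ with $-y$ in the density $e^{y/2-D\cosh y}/(2K_{1/2}(D))$ and substitute $u=2\sqrt D\cosh(y/2)$. This gives
\[
1-G(\xi_0)=\frac12+\frac{1}{2K_{1/2}(D)}\int_0^\infty\sinh(y/2)\,e^{-D\cosh y}\,\rd y=\frac12+e^{2D}\Phi(-2\sqrt D).
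\]
Sampford's inequality \cite{s53} states that
\[
e^{u^2/2}\Phi(-u)<\frac{4}{\sqrt{2\pi}\,\big(3u+\sqrt{u^2+8}\big)},\qquad u>0.
\]
For $u=2\sqrt D\geq2/\sqrt3$, the denominator exceeds $2.5\times6.5>16$. Hence $1-G(\xi_0)<3/4$, and therefore $p^*(-1/2,D)<3/4$. \qed

\end{document}
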